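\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\k{\Bbbk}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\StBir}{StBir}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\preg}{\mathrm{p\text{-}reg}}
\newcommand{\dto}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Pseudo-automorphisms and the kernel of the motivic invariant}
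\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after adding one variable, the motivic invariant of Lin and Shinder is the only obstruction to writing a Cremona transformation as a product of pseudo-regularizable maps. Without adding variables, we prove that every commutator in a Cremona group is such a product. Both results hold in all dimensions and over every field of characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\k$ be a field of characteristic zero and let $\Cr_n(\k)=\Bir(\P^n_\k)$. Counting the divisors which a birational map creates and contracts gives a homomorphism on this group. Our purpose is to identify geometrically the transformations on which it vanishes.

\subsection{Products of pseudo-automorphisms}

An element of $\Cr_n(\k)$ is \emph{pseudo-regularizable} if it is conjugate to an isomorphism in codimension one $U\dto U$, for a variety $U$ which need not be smooth or complete. These elements generate a normal subgroup $\Cr_n(\k)^{\preg}$, which contains all linear maps and all elements of finite order. Cheltsov \cite{Ch} conjectured that already the regularizable elements generate the whole group. This was disproved using the invariant
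\[
c(\phi)=\sum_{E\subset\Ex(\phi^{-1})}[E]-\sum_{D\subset \Ex(\phi)}[D]\ \in\ \Z[\Bir_{n-1}/\k],
\]
where the sums run over the exceptional prime divisors.

\begin{theorem}[{Lin--Shinder \cite[Lemmas 2.2 and 4.3]{LS1}, \cite[Theorem 1.2]{LS2}}]\label{thm:LS}
The invariant $c$ is additive under composition of birational maps and vanishes on $\Cr_n(\k)^{\preg}$. It is nonzero on $\Cr_n(\k)$ for $n\ge4$.
\end{theorem}

This leaves open how large $\Cr_n(\k)^{\preg}$ is. Pseudo-automorphisms are usually found one family at a time, by solving orbit conditions, and the equality $c(\phi)=0$ does not visibly produce any. Our main result is a converse to Theorem~\ref{thm:LS}. Call a Cremona transformation \emph{tame} if it is a composition of maps which change only one affine coordinate. Such maps are regularizable, so tame maps lie in $\Cr_n(\k)^{\preg}$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\phi\in\Cr_n(\k)$ satisfy $c(\phi)=0$. Then
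\[
\phi\times\Id_{\P^1}=\tau\circ\psi \quad\text{in }\Cr_{n+1}(\k),
\]
where $\tau$ is tame and $\psi$ is pseudo-regularizable.
\end{theorem}

Consequently, any homomorphism on $\Cr_{n+1}(\k)$ which kills the pseudo-regularizable elements restricts on $\Cr_n(\k)$ to a function of $c$. For the stable Cremona group $\Cr_\infty(\k)=\bigcup_n\Cr_n(\k)$, and its subgroup $\Cr_\infty(\k)^{\preg}=\bigcup_n\Cr_n(\k)^{\preg}$, we get an exact description.

\begin{corollary}\label{cor:stable}
The sequence
\[
1\longrightarrow \Cr_\infty(\k)^{\preg}\longrightarrow\Cr_\infty(\k)\overset{c}{\longrightarrow}\Z[\StBir/\k]
\]
is exact. In particular $\Cr_\infty(\k)/\Cr_\infty(\k)^{\preg}$ is a free abelian group.
\end{corollary}

Our second theorem needs no stabilization. It says that in each fixed dimension all obstructions are abelian.

\begin{theorem}\label{thm:ab}
For every $n\ge3$, the subgroup $\Cr_n(\k)^{\preg}$ contains the commutator subgroup of $\Cr_n(\k)$.
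\end{theorem}

For $n=2$ this is known, since $\Cr_2(\k)$ is generated by involutions \cite{LaS}.

These results have limits. We do not remove the extra variable from Theorem~\ref{thm:main}, and we do not compute the image of $c$. Our maps $\psi$ are isomorphisms only in codimension one, so we do not decide whether $\Cr_3(\C)$ is generated by regularizable elements or by involutions.

\subsection{Centers of codimension two}

A Cremona transformation is pseudo-regularizable once it preserves the set of divisors of $\P^n$ enlarged by finitely many exceptional valuations. So the task is to move the exceptional valuations of $\phi^{-1}$ onto those of $\phi$. The difficulty is that each move has exceptional valuations of its own, which must be accounted for in turn.

We deal with this in two steps. First, the extra variable lets us turn every exceptional valuation into the ordinary blow up of a center of codimension two. The moves used for this only add pairs of birational centers of the same kind (Proposition~\ref{prop:normal}). Second, we match the centers by translations whose exceptional valuations lie at infinity, where all the other maps involved fix them. These valuations then cancel in a commutator (Proposition~\ref{prop:match}). The same cancellation gives Theorem~\ref{thm:ab}. We use neither resolution of singularities nor weak factorization.

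\subsection{Relation to other work}

\subsubsection{Motivic invariants}
The invariant $c$ has been refined by Genevois--Lonjou--Urech \cite{GLU}, who record Cremona equivalence classes of divisors. It has also been extended to orbifolds \cite{KT} and to fibrations \cite{LS2}. These works construct obstructions, whereas we construct the pseudo-automorphisms whose existence is left unobstructed. The normal form of Proposition~\ref{prop:normal} is a codimension one version of the L-links of \cite[\S3.2]{LS1}, valid for every Cremona transformation.

\subsubsection{Free quotients}
The Sarkisov program produces large nonabelian quotients of Cremona groups \cite{BLZ,BSY}. By Theorem~\ref{thm:ab}, none of the corresponding quotient maps kills all pseudo-regularizable elements; see Corollary~\ref{cor:free}.

\subsubsection{Sources of the method}
The description of pseudo-regularizable maps through invariant sets of valuations is due to Cantat--Cornulier \cite{CC} and Lonjou--Urech \cite{LU}. The idea that maps which fix each other's base loci lift together to pseudo-automorphisms comes from Blanc's work on inertia groups of cubic hypersurfaces \cite{Bl}. We move subvarieties one coordinate at a time as in Mella--Polastri \cite{MP}; the role of the extra variable is similar to that of cones in \cite{Me}. Lemma~\ref{lem:jets} is the argument of Anders\'en--Lempert \cite{AL}. Lemma~\ref{lem:zariski} is Zariski's extraction of a divisorial valuation \cite[Lemma 2.45]{KM}, carried out inside affine space in the spirit of \cite{BB}.

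\subsection{Notation and conventions}

Varieties are irreducible over $\k$. A \emph{general} choice is a $\k$-point in a suitable dense open subset of the parameter space. We write $\Z[\Bir_{n}/\k]$ and $\Z[\StBir/\k]$ for the free abelian groups on birational classes of dimension $n$ and on stable birational classes. Fix $N\ge2$.
\begin{enumerate}
\item[(a)] $F=\k(x_1,\dots,x_N)$ and $F_j=\k(x_i:i\ne j)$. We use two compactifications of $\A^N$: the product $Y=(\P^1)^N$, and $\P^N$ with hyperplane at infinity $H$.
\item[(b)] $J_j=\PGL_2(F_j)$ acts on the coordinate $x_j$. Its elements are called \emph{elementary}, and the groups $J_j$ generate the tame group. This group contains $\PGL_{N+1}(\k)$. We write $g\sim g'$ if $g'=\tau_1 g\tau_2$ with $\tau_1,\tau_2$ tame. Then $c(g)=c(g')$.
\item[(c)] Divisorial valuations of $F$ have value group $\Z$, and $\kappa(w)$ is the residue field of $w$. The Cremona group acts by $(gw)(f)=w(g^*f)$. For a subvariety $Z$ of a smooth model, $\ord_Z$ is the order of vanishing at its generic point. Thus $\ord_H=-\deg$.
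\item[(d)] \emph{Weak approximation} is the fact that a field is dense in the product of its copies topologized by finitely many pairwise inequivalent nontrivial discrete valuations.
\end{enumerate}

\section{Divisorial valuations}

\subsection{Presentations}

For a normal model $X$ of $F$, let $\Div(X)$ be the set of valuations given by the prime divisors of $X$. If $X$ is complete, the other divisorial valuations are called \emph{exceptional} over $X$. We identify sets of valuations with their indicator functions, so that they can be added.

\begin{definition}
Let $X$ be $\P^N$ or $Y$. A \emph{presentation} of $g\in\Cr_N(\k)$ on $X$ is a pair $(S,S')$ of finite sets of exceptional valuations such that
\[
g(\Div(X)+S)=\Div(X)+S'.
\]
\end{definition}

Every $g$ has the \emph{minimal presentation}
\[
S=g^{-1}\Div(X)\setminus\Div(X),\qquad S'=g\Div(X)\setminus \Div(X).
\]
The centers of its elements lie in $\Ex(g)$ and $\Ex(g^{-1})$ respectively. The exceptional divisors of $g^{-1}$ form the set $gS$, and those of $g$ form $g^{-1}S'$. Hence
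\begin{equation}\label{eq:c}
c(g)=\sum_{w\in S}[\kappa(w)]-\sum_{w\in S'}[\kappa(w)].
\end{equation}
By additivity, $c(g)$ does not depend on the model $X$.

\begin{lemma}\label{lem:criterion}
If $g$ preserves $\Div(X)+S$ for a finite sum $S$ of divisorial valuations, then $g$ is pseudo-regularizable.
\end{lemma}

\begin{proof}
The map $g$ preserves the support $B$ of this function. Take a normal projective model on which every element of $B$ is a divisor, and remove its finitely many other divisors. The resulting variety $U$ has $\Div(U)=B$. So $g$ and $g^{-1}$ are isomorphisms at all points of codimension one of $U$.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{lem:cont}
For each divisorial valuation $w$ there is an integer $C\ge1$ with the following property. If $x'\in F^N$ and $w(x_i'-x_i)\ge m>C$ for all $i$, then every $f\in F^*$ can be evaluated at $x'$, and
\[
w(f(x')-f(x))\ge w(f)+m-C.
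\]
In particular $gw=w$ whenever $w(g^*x_i-x_i)>C$ for all $i$. If $w=\ord_V$ for a hypersurface $V\subset\A^N$, one can take $C=1$.
\end{lemma}

\begin{proof}
Write $\cO_w$ as a localization of $R=\k[h_1,\dots,h_l]$, where $h_1$ is a uniformizer. Expanding the finitely many rational functions $h_i$, we find $C$ such that, for $m>C$, each $h_i(x')$ is defined and $w(h_i(x')-h_i(x))\ge m-C+1$. The same bound then holds for all elements of $R$. Thus
\[
w\big(h(x')/h(x)-1\big)\ge m-C>0
\]
when $h=h_1$, and when $h\in R$ is a unit of $\cO_w$. These elements generate $F^*$, which proves the estimate. For a hypersurface take $R=\k[x_1,\dots,x_N]$.
\end{proof}

\begin{corollary}\label{cor:locconst}
If $w$ is nontrivial on $F_j$, then $\mu\mapsto\mu w$ is locally constant on $J_j$ for the topology defined by $w|_{F_j}$. This applies to every $w$ which is exceptional over $Y$.
\end{corollary}

\begin{proof}
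If $\mu$ is close to the identity, then $w(\mu^*x_j-x_j)$ is large, so $\mu w=w$. A center of codimension at least two in $Y$ does not dominate $(\P^1)^{N-1}$, which gives the last claim.
\end{proof}

\subsection{Maps which are inert at infinity}

\begin{definition}
A map $g\in\Cr_N(\k)$ is \emph{inert} if $\deg(g^*x_i-x_i)\le-4$ for all $i$. It is \emph{inert at} $p\in H(\k)$ if $g^*x_i-x_i\in u^4\cO_{\P^N,p}$ for all $i$, where $u$ is a local equation of $H$.
\end{definition}

Both notions are independent of the choice of linear coordinates. Inert maps preserve degrees of rational functions, so they fix $\ord_H$ and form a group. An inert map is inert at a general point of $H$. A map inert at $p$ is inert, is regular at $p$, fixes $p$, and multiplies $u$ by a unit. Hence maps inert at $p$ are closed under composition.

Let $\sigma$ be the tame involution $(x_i)\mapsto(1/x_i)$, and let $\fm$ be the maximal ideal at the origin.

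\begin{lemma}\label{lem:jets}
For every $\phi\in\Cr_N(\k)$ there is $\phi'\sim\phi$ which is regular at the origin and congruent to the identity modulo $\fm^6$. For any such $\phi'$, the map $\sigma\phi'\sigma$ is inert.
\end{lemma}

\begin{proof}
Composing with affine maps, we arrange that $\phi\equiv\Id$ modulo $\fm^2$. For $d\ge2$, consider the homogeneous vector fields $\xi$ of degree $d$ such that some tame map is congruent to $x+\xi$ modulo $\fm^{d+1}$. They form an additive group stable under $\GL_N(\k)$. This group contains all multiples of $x_2^d\partial_1$ and of $x_1x_2^{d-1}\partial_1$. The space of all vector fields of degree $d$ is the sum of two irreducible representations, one of which is the kernel of the divergence. The first field above lies in this kernel and the second does not. So every $\xi$ occurs, and we can correct $\phi$ one degree at a time.

For the second claim, the $i$-th component of $\sigma\phi'\sigma$ is $1/(x_i^{-1}+\epsilon_i)$ with $\deg\epsilon_i\le-6$. It differs from $x_i$ by a function of degree at most $-4$.
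\end{proof}

\section{Geometric constructions}

\subsection{Translations}

Let $y_1,\dots,y_N$ be linear coordinates, and let $p\in H$ be the point at infinity of the $y_N$-axis. For $r\in\k(y_1,\dots,y_{N-1})$ with $\deg r\le-4$, the translation $\tau_r\colon y_N\mapsto y_N+r$ is tame and inert.

\begin{lemma}\label{lem:transl}
\begin{enumerate}
\item Let $w$ be a divisorial valuation, and let $C$ be as in Lemma~\ref{lem:cont} for the coordinates $y_i$. Suppose that $a=-w(r)$ satisfies $a\ge C$ and $a>-w(y_i)$ for all $i$. Then $w'=\tau_rw$ has center $p$ and $w'(y_N)=-a$. Moreover, $w'$ is fixed by every $h\in\Cr_N(\k)$ such that
\begin{equation}\label{eq:fix}
w'(h^*y_i-y_i)\ge 4a\quad\text{for all }i.
\end{equation}
In particular it is fixed by every map inert at $p$.
\item The map $\tau_r$ has the presentation $T=\{\tau_r^{-1}\ord_V\}$, $T'=\{\tau_r\ord_V\}$ on $\P^N$, where $V$ runs over the components of the polar divisor of $r$ in $\A^N$. The conclusions of \textup{(1)} hold for every element of $T\cup T'$, with $a$ the order of the pole.
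\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $w'(y_i)=w(y_i)$ for $i<N$ and $w'(y_N)=w(y_N+r)=-a$. So the center is $p$. Put $h'=\tau_r^{-1}h\tau_r$ and $\delta_i=\tau_r^*(h^*y_i-y_i)$, so that $w(\delta_i)\ge4a>C$. Then $h'^*y_i-y_i=\delta_i$ for $i<N$, and
\[
h'^*y_N-y_N=\delta_N+r(y_1,\dots,y_{N-1})-r(y_1+\delta_1,\dots,y_{N-1}+\delta_{N-1}).
\]
By Lemma~\ref{lem:cont}, this has value at least $3a-C>C$. The same lemma now gives $h'w=w$, that is, $hw'=w'$. If $h$ is inert at $p$, then \eqref{eq:fix} holds because $1/y_N$ is a local equation of $H$ at $p$.

(2) The map $\tau_r$ fixes $\ord_H$ and is an automorphism of $\A^N\setminus\bigcup V$, which gives the presentation. Part (1) applies to $w=\ord_V$ and $\pm r$, with $C=1$.
\end{proof}

\subsection{Matching birational centers}

A valuation is \emph{at infinity} if its center on $\P^N$ is contained in $H$.

\begin{lemma}\label{lem:move}
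Let $Z_1,\dots,Z_m$ and $Z'_1,\dots,Z'_m$ be two lists, each of pairwise distinct subvarieties of codimension two in $\A^N$, with $Z_i$ birational to $Z_i'$. Let $\Sigma$ be a finite set of divisorial valuations at infinity, and let $\mathcal H$ be a finite set of inert maps. Then there is a tame inert map $\alpha$, with a presentation $(T,T')$ on $\P^N$, such that
\begin{enumerate}
\item $\alpha\ord_{Z_i}=\ord_{Z_i'}$ for all $i$;
\item $\alpha$ fixes every element of $\Sigma$;
\item the elements of $T\cup T'$ are at infinity and are fixed by every $h\in\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=\bigsqcup Z_i$. The two lists give maps $f,f'\colon Z\dto\A^N$, each birational onto its image. Choose general linear coordinates $y_1,\dots,y_N$. Let $f_j,f_j'$ be the components of $f,f'$ in these coordinates, and let $p_j\in H$ be the point at infinity of the $j$-th axis. We may assume the following.
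\begin{itemize}
\item Every $h\in\mathcal H$ is inert at every $p_j$, and no $p_j$ is the center of an element of $\Sigma$.
\item Each map $\pi_j=(f'_1,\dots,f'_{j-1},f_{j+1},\dots,f_N)\colon Z\dto\A^{N-1}$ is birational onto its image.
\end{itemize}
The second condition holds because the first $N-2$ components of $\pi_j$ have independent differentials at a general point of each $Z_i$, and the last component separates the points of a general fiber of the resulting map.

We construct $\tau_j\colon y_j\mapsto y_j+r_j$ successively for $j=1,\dots,N$, with $r_j\in\k(y_l:l\ne j)$. Let $(T_j,T_j')$ be the presentation of $\tau_j$ given by Lemma~\ref{lem:transl}. We impose three conditions.
\begin{enumerate}
\item[(a)] $r_j$ is regular along each hypersurface $\overline{\pi_j(Z_i)}$ and restricts there to $f_j'-f_j$.
\item[(b)] $r_j$ is regular along a finite set $\mathcal E_j$ of hypersurfaces of $\A^{N-1}$, specified below.
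\item[(c)] $w(r_j)$ is large for $w=\ord_H$, for $w=\ord_{p_l}$ with $l\ne j$, for $w\in\Sigma$, and for $w\in T_l\cup T_l'$ with $l<j$.
\end{enumerate}
Each valuation in (c) has a center in $H$ different from $p_j$, so it is negative on some $y_l$ with $l\ne j$. Its restriction to $\k(y_l:l\ne j)$ is therefore nontrivial and inequivalent to the valuations in (a) and (b). Thus $r_j$ exists by weak approximation. By (c) and Lemma~\ref{lem:cont}, the map $\tau_j$ is inert and fixes the elements of $\Sigma$ and of $T_l\cup T'_l$ for $l<j$.

We now define $\mathcal E_j$. Let $h\in\mathcal H\cup\{\tau_1,\dots,\tau_{j-1}\}$. Then $\ord_{p_j}(h^*y_i-y_i)\ge4$ for all $i$, by the choice of coordinates or by (c) at an earlier step. The valuation $\ord_{p_j}$ is the divisor $\{y_j=\infty\}$ of $\A^{N-1}\times\P^1$. Hence all the functions $y_j^4(h^*y_i-y_i)$ are regular at the generic point of $V\times\{\infty\}$, for all but finitely many hypersurfaces $V\subset\A^{N-1}$. Let $\mathcal E_j$ be the set of exceptions.

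On $\A^{N-1}\times\P^1$, an element of $T_j\cup T_j'$ has center $V\times\{\infty\}$, where $V$ is a pole of $r_j$. By (b) we have $V\notin\mathcal E_j$. So \eqref{eq:fix} holds, and each such $h$ fixes this element.

Thus $\tau_j$ fixes the elements of $T_l\cup T_l'$ for all $l\ne j$. It follows that $\alpha=\tau_N\cdots\tau_1$ has the presentation $(\sum T_j,\sum T_j')$ and satisfies (2) and (3). By (a), $\tau_j$ is an isomorphism at the generic points of the current image of $Z$, and it replaces the component $f_j$ by $f_j'$. This gives (1).
\end{proof}

\begin{proposition}\label{prop:match}
Let $g$ be inert. Suppose that it has a presentation $R=\{\ord_{Z_i}\}$, $R'=\{\ord_{Z_i'}\}$ on $Y$, where $Z_i$ and $Z_i'$ are birational subvarieties of codimension two in $\A^N$. Then $\tau g$ is pseudo-regularizable for some tame $\tau$.
\end{proposition}

\begin{proof}
Put $D=\Div(\P^N)$, and let $P$ be the set of the divisors $\{x_i=\infty\}$ of $Y$. Then $\Div(Y)+\ord_H=D+P$. Since $g$ fixes $\ord_H$, we get
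\[
g(D+P+R)=D+P+R'.
\]
Let $R''$ be the image of $R$ under a general translation of $\A^N$; it is disjoint from $R\cup R'$. We apply Lemma~\ref{lem:move} twice.
\begin{itemize}
\item With $\Sigma=P$ and $\mathcal H=\{g\}$, we get $\beta$ with presentation $(U,U')$ and $\beta R=R''$.
\item With $\Sigma=P\cup U\cup U'$ and $\mathcal H=\{g,\beta\}$, we get $\alpha$ with presentation $(T,T')$, such that $\alpha R'=R$ and $\alpha R''=R''$.
\end{itemize}
The function $D+P+R+T+U$ is then transformed as follows:
\[
\begin{array}{ll}
\text{by } g \text{ into} & D+P+R'+T+U,\\
\text{then by }\alpha\text{ into} & D+P+R+T'+U,\\
\text{then by }\beta\text{ into} & D+P+R''+T'+U',\\
\text{then by }\alpha^{-1}\text{ into} & D+P+R''+T+U',\\
\text{then by }\beta^{-1}\text{ into} & D+P+R+T+U.
\end{array}
\]
By Lemma~\ref{lem:criterion}, the map $\beta^{-1}\alpha^{-1}\beta\alpha g$ is pseudo-regularizable.
\end{proof}

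\subsection{General elementary maps}

Fix $j$ and write $Y=Y_0\times\P^1$, with $\k(Y_0)=F_j$. The next lemma says that an elementary map can be prescribed freely over centers of codimension at least two in $Y_0$, at the cost of ordinary blow ups in general position.

\begin{lemma}\label{lem:general}
Let $v_1,\dots,v_m$ be pairwise inequivalent nontrivial discrete valuations of $F_j/\k$. Let $M_1,\dots,M_m\in\GL_2(F_j)$, with $M_i=1$ whenever the center of $v_i$ on $Y_0$ is a divisor. Let $B\subsetneq Y$ be closed. Then there is $M\in\GL_2(F_j)$, arbitrarily close to each $M_i$ at $v_i$, whose image $\mu\in J_j$ has a presentation
\[
(\{\ord_{\Gamma_\nu}\},\{\ord_{\Gamma'_\nu}\})
\]
on $Y$. Here $\Gamma_\nu$ and $\Gamma_\nu'$ are birational subvarieties of codimension two, not contained in $B$.
\end{lemma}

\begin{proof}
By weak approximation, choose a matrix close to all the $M_i$. Write it as $P_0/q$, where $q$ and the entries of $P_0$ are sections of a line bundle $\mathcal L$. Let $Z_0\subset Y_0$ be the union of the centers of the $v_i$, with ideal sheaf $\mathcal I$. Fix $e\gg0$. Choose a very ample $\mathcal A$ such that $\mathcal I^e\otimes\mathcal L\otimes\mathcal A$ is globally generated, and a section $t$ of $\mathcal A$ which does not vanish identically on any center. Put
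\[
P=tP_0+Q,\qquad M=P/(tq),
\]
where $Q$ is a general $2\times2$ matrix of sections of $\mathcal I^e\otimes\mathcal L\otimes\mathcal A$. Since $e$ is large, $M$ is still close to $M_i$ at $v_i$.

At each point $y\notin Z_0$, the value $P(y)$ runs through all matrices as $Q$ varies. By Bertini's theorem, $\{\det P=0\}$ is reduced outside $Z_0$. For $(y,\ell)\in Y$ with $y\notin Z_0$, each of the requirements $\ell\subset\ker P(y)$ and $\operatorname{im}P(y)\subset\ell$ imposes two independent conditions on $Q$. So away from $Z_0\times\P^1$, the two loci they define meet $B$ in dimension at most $N-3$.

The map $\mu$ permutes the divisors of $Y$ which dominate $Y_0$. Now let $\Delta\subset Y_0$ be a prime divisor. If $\Delta\subset Z_0$, then $\Delta$ is the center of some $v_i$, so $M\in\GL_2(\cO_\Delta)$. In this case, and whenever $\det P$ does not vanish on $\Delta$, the map $\mu$ fixes $\ord_{\Delta\times\P^1}$.

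Otherwise $\det P$ vanishes to order one along $\Delta$. Up to automorphisms of $\P^1_{\cO_\Delta}$, the map $\mu$ is then multiplication by a uniformizer. Hence
\[
\mu\ord_\Gamma=\ord_{\Delta\times\P^1},\qquad \mu\ord_{\Delta\times\P^1}=\ord_{\Gamma'},
\]
where $\Gamma$ and $\Gamma'$ are the rational sections over $\Delta$ given by the kernel and the image of $P$. Both are birational to $\Delta$. They have dimension $N-2$, so they are not contained in $B$.
\end{proof}

\subsection{A normal form}

Let $n\ge2$, $X=(\P^1)^n$ and $K=\k(x_1,\dots,x_n)$.

\begin{lemma}\label{lem:zariski}
Let $w$ be a divisorial valuation of $K$ which is exceptional over $X$. There are elementary maps $\tau_1,\dots,\tau_m$ such that $\tau_i\cdots\tau_1w$ is exceptional over $X$ for $i<m$, and $\tau_m\cdots\tau_1w=\ord_V$ for a hypersurface $V\subset\A^n$.
\end{lemma}

\begin{proof}
After inverting some coordinates, $w$ has a center $Z$ in $\A^n$, of codimension at least two. Make a general linear change of coordinates. This is a product of elementary automorphisms of $\A^n$, which preserve the codimension of the center. The projections forgetting $x_{n-1}$ and forgetting $x_n$ are now both birational on $Z$. Also $\partial_{n-1}$ and $\partial_n$ are independent in the normal space at the generic point of $Z$.

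The polynomials which vanish on $Z$ and do not involve $x_j$, for $j=n-1,n$, therefore span two distinct hyperplanes of $\fm_Z/\fm_Z^2$. So together they generate $\fm_Z$. Hence one of them, say $f\in\k[x_1,\dots,x_{n-1}]$, satisfies $w(f)=w(\fm_Z)>0$. Choose $b\in\k(x_1,\dots,x_{n-1})$, regular along the image of $Z$, with $x_n-b\in\fm_Z$. Let $\tau$ be the elementary map $x_n\mapsto(x_n-b)/f$.

Then $\tau w$ again has a center in $\A^n$. The order of $dx_1\wedge\dots\wedge dx_n$ along $\tau w$ is smaller than along $w$, by $w(f)$. This order is a nonnegative integer for every divisorial valuation centered in $\A^n$. So after finitely many repetitions the center is a hypersurface.
\end{proof}

For the rest of this section $N=n+1$, $s=x_{n+1}$ and $Y=X\times\P^1$.

\begin{proposition}\label{prop:normal}
Let $\phi\in\Cr_n(\k)$ be inert, with minimal presentation $(S,S')$ on $X$. Then there is an inert map $g\sim\phi\times\Id_{\P^1}$ with a presentation on $Y$ of the form
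\[
\big(\{\ord_{Z_w}\}_{w\in S}\sqcup\{\ord_{\Gamma_\nu}\},\ \{\ord_{Z'_w}\}_{w\in S'}\sqcup\{\ord_{\Gamma'_\nu}\}\big).
\]
All these centers are subvarieties of codimension two in $\A^{n+1}$. The function field of $Z_w$, and of $Z'_w$, is isomorphic to $\kappa(w)$, and $\Gamma_\nu$ is birational to $\Gamma_\nu'$.
\end{proposition}

\begin{proof}
For a divisorial valuation $w$ of $K$ and $\lambda\in\k$, define two divisorial valuations of $K(s)$ by
\[
w^\circ\Big(\sum a_is^i\Big)=\min_i w(a_i),\qquad
w^{\lambda}\Big(\sum a_i(s-\lambda)^i\Big)=\min_i\,(w(a_i)+i).
\]
Both constructions commute with the action of $\Cr_n(\k)$. For a hypersurface $V\subset\A^n$ we have $(\ord_V)^\lambda=\ord_{V\times\{\lambda\}}$. The map $\phi\times\Id$ is inert and has the presentation $(S^\circ,S'^\circ)$.

Choose distinct constants $\lambda_w\in\k$ for $w\in S\cup S'$. Let $B\subsetneq Y$ be the union of $Y\setminus\A^{n+1}$, the divisors $\{s=\lambda_w\}$, and the sets $(\text{center of }w)\times\P^1$. Call $\ord_\Gamma$ \emph{auxiliary} if $\Gamma$ has codimension two and $\Gamma\not\subset B$.

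Starting from $\phi\times\Id$, we modify an inert map $g$ together with a presentation $(R,R')$. At every stage $R$ consists of one valuation for each $w\in S$ and some auxiliary valuations, and likewise $R'$ for $S'$. The auxiliary valuations of $R$ and $R'$ are matched in pairs with birational centers.

\smallskip\noindent\emph{Step 1: moving one valuation.}
Let $W\in R'$ and $\mu_0\in J_j$. Assume:
\begin{itemize}
\item[$(*)$] $W|_{F_j}$ has a center of codimension at least two in $(\P^1)^n$, and it is inequivalent to the restrictions of $\ord_H$ and of the other elements of $R'$.
\end{itemize}
We claim that $W$ can be replaced by $\mu_0W$, with no other change except for the addition of auxiliary pairs.

Apply Lemma~\ref{lem:general}, prescribing $\mu_0$ at $W|_{F_j}$ and the identity at the other restrictions listed in $(*)$. As the closed subset, take the union of $B$, $\Ex(g^{-1})$, the closure of $g(B\setminus\Ex(g))$, and the centers of the elements of $R'$. We obtain $\mu\in J_j$ with a presentation $(T,T')$. By Corollary~\ref{cor:locconst}, if the approximation is close enough, then $\mu W=\mu_0W$, and $\mu$ is inert and fixes the other elements of $R'$.

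By the choice of the closed subset, $T$ is disjoint from $R'$, and $g^{-1}$ is an isomorphism at the generic points of the centers of $T$. For the same reason $g^{-1}T$ and $T'$ are auxiliary. So $\mu g$ has the presentation $(R+g^{-1}T,\ \mu R'+T')$, which proves the claim.

\smallskip\noindent\emph{Step 2: the elements of $S'$.}
We treat them one after the other. Let $w\in S'$ and $\lambda=\lambda_w$. Take $\tau_1,\dots,\tau_m$ and $V$ from Lemma~\ref{lem:zariski}, and let $\pi\in K$ be a uniformizer of $w$. We use Step 1 for each arrow in
\[
w^\circ\longmapsto w^\lambda\longmapsto(\tau_1w)^\lambda\longmapsto\cdots\longmapsto(\tau_m\cdots\tau_1w)^\lambda=\ord_{V\times\{\lambda\}}.
\]
The first arrow is given by $s\mapsto\lambda+\pi s$, and the others by $\tau_i\times\Id$. We must check $(*)$ in each case.

For the first arrow, $F_j=K$ and $w^\circ|_K=w$ is exceptional over $X$. The untreated elements of $R'$ restrict to other elements of $S'$, and the treated ones restrict to divisors of $X$. The center of an auxiliary valuation does not lie over the center of $w$. Finally, $\ord_H$ restricts to the valuation $-\deg$ of $K$. This valuation is exceptional over $X$ and fixed by $\phi$, so it does not belong to $S'$.

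For the other arrows, $s\in F_j$ and $W=v^\lambda$ with $v$ exceptional over $X$. The valuation $v$ is nontrivial on $K\cap F_j$, so the center of $W|_{F_j}$ is a proper closed subset of the divisor $\{s=\lambda\}$. Moreover $W(s-\lambda)>0$, while $\ord_H$ and all other elements of $R'$ take a value $\le0$ on $s-\lambda$. So $(*)$ holds.

We put $Z_w'=V\times\{\lambda\}$. Its function field is isomorphic to $\kappa(w)$.

\smallskip\noindent\emph{Step 3: the elements of $S$.}
Apply Step 2 to $g^{-1}$ and its presentation $(R',R)$. This changes $R'$ only by adding auxiliary valuations. Since $B$ contains $Y\setminus\A^{n+1}$, all the resulting centers meet $\A^{n+1}$.
\end{proof}

\section{Applications to Cremona groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:jets} there is an inert map $\phi_1\sim\phi$, and $c(\phi_1)=0$. Let $(S,S')$ be its minimal presentation on $(\P^1)^n$. By \eqref{eq:c}, there is a bijection $S\to S'$ preserving the isomorphism classes of residue fields. The map $g$ given by Proposition~\ref{prop:normal} therefore satisfies the hypothesis of Proposition~\ref{prop:match}.

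Thus $\tau_1(\phi\times\Id)\tau_2$ is pseudo-regularizable for some tame maps $\tau_1,\tau_2$. So is its conjugate $\psi=\tau_2\tau_1(\phi\times\Id)$, and we take $\tau=(\tau_2\tau_1)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
We have $c(\phi\times\Id_{\P^m})=c(\phi)\cdot[\P^m]$, so $c$ is well defined on $\Cr_\infty(\k)$. It kills $\Cr_\infty(\k)^{\preg}$ by Theorem~\ref{thm:LS}. Conversely, if $c(\phi)$ vanishes in $\Z[\StBir/\k]$, then $c(\phi\times\Id_{\P^m})=0$ for some $m$, and Theorem~\ref{thm:main} applies. The quotient is a subgroup of a free abelian group, hence free abelian.
\end{proof}

For Theorem~\ref{thm:ab} we work on $\P^n$, so $N=n$ and $D=\Div(\P^n)$.

\begin{lemma}\label{lem:prep}
Let $n\ge3$ and $\phi\in\Cr_n(\k)$. There is an inert map $g\sim\phi$ with a presentation on $\P^n$ all of whose centers meet $H$ in dimension at most $n-3$.
\end{lemma}

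\begin{proof}
By Lemma~\ref{lem:jets}, assume that $\phi\equiv\Id$ modulo $\fm^6$ at the origin $e_0$. Composing with $x_1\mapsto x_1+x_2^6$ if necessary, we may also assume that $\phi$ does not preserve the general line through $e_0$. Let $(S,S')$ be the minimal presentation of $\phi$; its centers avoid $e_0$.

Conjugate $\phi$ by a general projective transformation fixing $e_0$. Then all these centers meet the standard torus. In addition, $\phi$ and $\phi^{-1}$ are local isomorphisms at the other coordinate points $e_1,\dots,e_n$. They send these points into the torus, because $\phi^{\pm1}(e_i)$ is not on the line $e_0e_i$ and the other coordinate points are general.

Put $E_*=\{\ord_{e_1},\dots,\ord_{e_n}\}$ and $E=E_*+\ord_{e_0}$. The involution $\sigma$ preserves $D+E$, and $\phi$ fixes $\ord_{e_0}$. Hence the inert map $g=\sigma\phi\sigma$ has the presentation
\[
(E+\sigma S+\sigma\phi^{-1}E_*,\ \ E+\sigma S'+\sigma\phi E_*).
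\]
Each center is a point, or has codimension at least two and meets the torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Take two elements of $\Cr_n(\k)$. Modulo $\Cr_n(\k)^{\preg}$, we may replace them by maps $g_1,g_2$ with presentations $(S_i,S_i')$ as in Lemma~\ref{lem:prep}. Choose general points $p,q\in H(\k)$. Both maps are inert at $p$ and at $q$, and the line $pq$ misses all the centers.

Choose linear coordinates in which $p$ is the point at infinity of the $y_n$-axis. Let $\pi$ be the projection from $p$, with homogeneous coordinates $Y_0,\dots,Y_{n-1}$ on the target and $H=\{Y_0=0\}$. The images under $\pi$ of the centers of $S_1\cup S_1'$ are closed and avoid $\pi(q)$. Take a form $G$ of degree $d$ which vanishes on these images but not at $\pi(q)$. Take also a linear form $L$ which vanishes identically on none of them. For $m\gg0$ put
\[
r=\frac{Y_0^4\,L^{md-4}}{G^m}.
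\]
The translations $\tau_r^{\pm1}$ are inert at $q$. For $w\in S_1\cup S_1'$, the value $w(r)$ tends to $-\infty$ with $m$, so Lemma~\ref{lem:transl}(1) applies to $w$.

Let $(T,T')$ be the presentation of $\tau_r$ from Lemma~\ref{lem:transl}(2). As $g_1$ is inert at $p$, it fixes the elements of $T$. So $g_1(D+T+S_1)=D+T+S_1'$. Thus $h_1=\tau_rg_1\tau_r^{-1}$ has the presentation
\[
(U_1,U_1')=(T'+\tau_rS_1,\ T'+\tau_rS_1').
\]
The map $h_1$ is inert at $q$. By Lemma~\ref{lem:transl}, the elements of $U_1\cup U_1'$ are fixed by every map inert at $p$.

Exchanging $p$ and $q$, we get a tame conjugate $h_2$ of $g_2$ which is inert at $p$. It has a presentation $(U_2,U_2')$ whose elements are fixed by every map inert at $q$. Therefore both $h_1h_2$ and $h_2h_1$ send
\[
D+U_1+U_2\quad\text{to}\quad D+U_1'+U_2'.
\]
By Lemma~\ref{lem:criterion}, the commutator $h_1^{-1}h_2^{-1}h_1h_2$ is pseudo-regularizable. Hence $g_1$ and $g_2$ commute modulo $\Cr_n(\k)^{\preg}$.
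\end{proof}

\begin{corollary}\label{cor:free}
For $n\ge4$ there is a pseudo-regularizable element of $\Cr_n(\C)$ which is not a product of elements of finite order.
\end{corollary}

\begin{proof}
By \cite[Theorem B]{BSY}, $\Cr_n(\C)$ surjects onto a nonabelian free group. This surjection kills all elements of finite order. By Theorem~\ref{thm:ab} it does not kill all pseudo-regularizable elements.
\end{proof}

\end{document}
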